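\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bl}{\mathrm{Bl}}

\title[Character varieties and cyclic polytopes]{Character varieties of the punctured projective line and cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Komyo's theorem that the generic $SL_3(\C)$-character variety of the $3$-punctured projective line and the generic $SL_2(\C)$-character variety of the $5$-punctured projective line have non-singular compactifications whose boundary complexes are triangulated spheres. In rank two the proof works for every number $n\ge4$ of punctures. The compactification is an iterated blow-up of a Grassmannian, and its boundary complex subdivides the boundary of a cyclic polytope.
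\end{abstract}

\maketitle

\section{Introduction}

Let $\cC_1,\ldots,\cC_n\subset SL_r(\C)$ be conjugacy classes, each having $r$ distinct eigenvalues. We assume throughout that they are \emph{generic} \cite[Definition 2.1.1]{HLR}: if $0<k<r$ and $k$ eigenvalues are chosen from each class, then the product of all the chosen eigenvalues is not $1$. Put
\[
\Rep^r_n:=\{(M_1,\ldots,M_n)\in\cC_1\times\cdots\times\cC_n\mid M_1\cdots M_n=I\}.
\]
The \emph{character variety} of the $n$-punctured projective line is the categorical quotient
\[
\cR^r_n:=\Rep^r_n/\!/SL_r(\C).
\]
When it is not empty, it is non-singular of dimension $d=r^2(n-2)-rn+2$ \cite[Theorem 2.1.5]{HLR}.

The \emph{boundary complex} of a normal crossing compactification records which components of the boundary divisor meet (Definition \ref{dfn:good}). We are concerned with the following part of a conjecture of Simpson.

\begin{conj}[see {\cite[Conjecture 1.2 (2)]{Kom}}]\label{conj}
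Some non-singular compactification of $\cR^r_n$ has a boundary complex which is a triangulation of the sphere $S^{d-1}$.
\end{conj}

The main theorem of Komyo \cite[Theorem 1.4]{Kom} states that this holds for $(r,n)=(3,3)$ and $(r,n)=(2,5)$. We prove it in the following stronger form.

\begin{thm}[Theorems \ref{thm:rank3} and \ref{thm:rank2}]\label{thm:main}
In each of the following cases, $\cR^r_n$ has a non-singular projective compactification with simple normal crossing boundary, whose boundary complex is as stated.
\begin{enumerate}
\item $r=3$, $n=3$: the boundary of a triangle.
\item $r=2$, $n\ge4$: a simplicial subdivision of the boundary of the cyclic polytope of dimension $2n-6$ with $2n-2$ vertices.
\end{enumerate}
In particular, Conjecture \ref{conj} holds in these cases.
\end{thm}

For $(r,n)=(2,5)$, Komyo compactifies $\Rep^2_5$, determines the semistable points, blows up the closed strictly semistable orbits and passes to the quotient. After four more blow-ups he finds the intersections of ten boundary components case by case. Our proof needs neither a stability analysis nor a list of cases. We take an eigenvector of $M_n$ and apply the other matrices to it one after another. This gives a closed polygon of $n-1$ vectors in $\C^2$, hence a point of a Grassmannian, and the resulting map is birational. If each vector is given together with a line containing it, the degenerate polygons form a normal crossing divisor. The rule for its components to meet is Gale's evenness condition for the cyclic polytope. The character variety is then recovered by blow-ups which only subdivide this complex.

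For $(r,n)=(3,3)$ we use, as Komyo does, a cubic surface with a nodal curve at infinity. He takes its equation from Lawton's description of the invariants of two matrices \cite{Law}. We derive it directly by expanding one $3\times3$ determinant.

Conjecture \ref{conj} belongs to what is now called the geometric P=W conjecture, on which much has been done since \cite{Kom}. The homotopy type of the boundary complex was found by Simpson \cite{Sim} for $r=2$ and all $n$, under a stronger genericity assumption, and by Su \cite{Su1} in any rank and genus. The earlier result closest to Theorem \ref{thm:main} (2) for general $n$ is due to Farajzadeh-Tehrani and Frohman \cite{FF}. Using skein algebras, they construct normal compactifications in rank two, for all punctured surfaces, with toric boundary whose complex of moment polytopes is a sphere. Log Calabi--Yau compactifications, singular in general, are constructed in \cite{Wha,AB,Kim,Su2}. Huang and Su \cite{HS} prove a form of the geometric P=W conjecture for reductive groups by means of non-abelian Hodge theory. Most of these works go far beyond our setting, and we use none of them. What is offered here is an explicit non-singular model and an elementary proof.

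\begin{rem}
Several ingredients are borrowed. Choosing an eigenvector at a puncture and taking determinants of its translates is the idea of Penner's decorations \cite{Pen}; see also \cite{FG}. Blowing up a hypersurface of a boundary component and deleting the proper transform of that component is the operation by which Gross, Hacking and Keel describe cluster varieties \cite{GHK}. The variety $X$ of Section \ref{sec:polygons} compactifies an open positroid variety. It is analogous to Escobar's brick manifolds \cite{Esc,CGGS}, whose boundary complexes are the spherical subword complexes of \cite{KM}; boundaries of cyclic polytopes are known to occur among these \cite{CLS}.
\end{rem}

Section \ref{sec:prelim} contains two lemmas on blow-ups and Gale's condition. Section \ref{sec:rank3} treats the case $r=3$, $n=3$. In Section \ref{sec:polygons} we compactify the space of polygons, and in Section \ref{sec:rank2} we deduce the case $r=2$.

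\section{Preliminaries}\label{sec:prelim}

\begin{dfn}\label{dfn:good}
Let $X$ be a non-singular connected projective variety, and let $B$ be a simple normal crossing divisor on $X$ with components $B_j$. We call $(X,B)$ a \emph{good pair} if each nonempty intersection $B_S:=\bigcap_{j\in S}B_j$ is connected. Its \emph{boundary complex} is the simplicial complex
\[
\Delta(B):=\{S\mid B_S\neq\emptyset\}.
\]
\end{dfn}

We use two kinds of blow-ups. Both are standard; compare \cite{Ste}.

\begin{lem}\label{lem:stratum}
Let $(X,B)$ be a good pair, and let $S\in\Delta(B)$ with $|S|\ge2$. The blow-up of $X$ along $B_S$ and the reduced inverse image of $B$ form a good pair. Its boundary complex is the stellar subdivision of $\Delta(B)$ at $S$.
\end{lem}

\begin{proof}
The usual charts of the blow-up show that the new divisor has simple normal crossings. If $T\supset S$, the proper transforms of the $B_j$, $j\in T$, have no common point. Otherwise their intersection is the blow-up of $B_T$ along $B_{S\cup T}$, and it meets the exceptional divisor in a projective bundle over $B_{S\cup T}$. The nonempty intersections are therefore connected, and they are indexed by the faces of the stellar subdivision.
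\end{proof}

\begin{lem}\label{lem:transversal}
Let $(X,B)$ be a good pair, let $D_1,\ldots,D_m$ be distinct components of $B$, and let $Z_i\subset D_i$ be non-singular divisors. Assume the following at each $p\in X$, where $K:=\{i\mid p\in Z_i\}$.
\begin{itemize}
\item[$(*)$] The conormal spaces at $p$ of the $Z_i$, $i\in K$, and of the components of $B$ through $p$ other than the $D_i$, $i\in K$, are linearly independent.
\end{itemize}
Let $Y:=\Bl_{Z_1}X\times_X\cdots\times_X\Bl_{Z_m}X$, and let $B^Y$ be the proper transform of $B$. Then $(Y,B^Y)$ is a good pair and $\Delta(B^Y)=\Delta(B)$. Moreover, the proper transform of $D_i$ is the inverse image of its proper transform in $\Bl_{Z_i}X$, and that of any other component of $B$ is its full inverse image.
\end{lem}

\begin{proof}
By $(*)$, an analytic neighborhood of $p$ is a product of polydiscs $\prod_{i\in K}U_i\times U$ of the following kind. Each $U_i$ has dimension two, $Z_i$ and $D_i$ are the pull-backs of its origin and of one of its axes, and the other components of $B$ through $p$ are pull-backs of coordinate hyperplanes of $U$. Over this neighborhood, $Y$ is $\prod_{i\in K}\Bl_0U_i\times U$. Hence $Y$ is non-singular, $B^Y$ has simple normal crossings, and the last assertion holds.

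We also see that the fiber of the proper map $B^Y_S\to B_S$ over any point is a product of points and projective lines. So $B^Y_S$ is nonempty exactly when $B_S$ is, and it is then connected. The case $S=\emptyset$ shows that $Y$ is connected.
\end{proof}

For $m\ge3$, the \emph{cyclic polytope} $C(2m,2m-4)$ is the convex hull of the points $(j,j^2,\ldots,j^{2m-4})\in\mathbb{R}^{2m-4}$, $1\le j\le 2m$. We label these points by $j$.

\begin{lem}[Gale \cite{Gale}]\label{lem:gale}
The polytope $C(2m,2m-4)$ is simplicial of dimension $2m-4$. A set $S\subset\{1,\ldots,2m\}$ is the vertex set of a proper face if and only if its complement contains four integers $j_1<j_2<j_3<j_4$ of alternating parity.
\end{lem}

\begin{proof}
Affine functions on $\mathbb{R}^{2m-4}$ correspond to polynomials in $j$ of degree at most $2m-4$. So a hyperplane contains at most $2m-4$ of the points, which gives the first assertion. A set $S$ of $2m-4$ points spans a facet exactly when $\prod_{s\in S}(j-s)$ has the same sign at the four remaining integers $j_1<\cdots<j_4$. This means that each $j_{k+1}-j_k-1$ is even. The proper faces are the faces of these facets.
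\end{proof}

\section{The invariant ring for $r=3$, $n=3$}\label{sec:rank3}

\begin{prop}\label{prop:cubic}
The variety $\cR^3_3$ is isomorphic to a surface
\begin{equation}\label{eq:cubic}
\zeta^2+\kappa xy\zeta+L(x,y)\zeta+G(x,y)=0
\end{equation}
in $\C^3$, where $\kappa\ne0$, $\deg L\le1$, $\deg G=3$, and both $x^3$ and $y^3$ occur in $G$.
\end{prop}

\begin{proof}
We normalize $M_1$ to be $\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$. Then $\cR^3_3$ is the quotient, by the diagonal torus, of the variety of matrices $A=M_2$ for which $A$ and $M_1A$ have prescribed characteristic polynomials. With $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$, put
\[
a_k=A_{kk},\quad b_k=a_ia_j-A_{ij}A_{ji},\quad w=A_{12}A_{23}A_{31},\quad w'=A_{21}A_{32}A_{13}.
\]
A torus-invariant monomial in the entries of a matrix is a product of cycles, so these eight functions generate the torus invariants of $3\times3$ matrices. They satisfy
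\begin{equation}\label{eq:rel}
ww'=\prod_k(a_ia_j-b_k)=a^2-ae_1+e_2-b,
\end{equation}
where $a=a_1a_2a_3$, $b=b_1b_2b_3$, and $e_1,e_2$ are the first two elementary symmetric functions of $a_1b_1,a_2b_2,a_3b_3$. There is no other relation, because \eqref{eq:rel} is irreducible and the quotient of the space of matrices has dimension $7$.

The conditions on $A$ say that $\det A=1$ and that $\sum a_k$, $\sum\gamma_ka_k$, $\sum b_k$ and $\sum\gamma_k^{-1}b_k$ have given values. The four linear conditions are solved by
\[
a_k=(\gamma_i-\gamma_j)x+\text{const},\qquad b_k=(\gamma_i^{-1}-\gamma_j^{-1})y+\text{const}
\]
with free parameters $x,y$. Since $\det A=w+w'-2a+e_1$, the condition $\det A=1$ is solved by $w=a+z$, $w'=a+1-e_1-z$ with a free parameter $z$. By \eqref{eq:rel}, the variety $\cR^3_3$ is therefore the surface
\begin{equation}\label{eq:quartic}
z^2+e_1z+e_2=z+a+b.
\end{equation}

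It remains to remove the term $x^2y^2$. Put $\rho_k=\gamma_i/\gamma_j$. The coefficient of $xy$ in $a_kb_k$ is $\omega_k=2-\rho_k-\rho_k^{-1}$. As $\rho_1\rho_2\rho_3=1$, the numbers $c=\sum\rho_k-3$ and $c'=\sum\rho_k^{-1}-3$ satisfy
\[
c+c'=-\sum_k\omega_k,\qquad cc'=\sum_k\omega_i\omega_j,\qquad c-c'=\prod_k(\rho_k-1)\neq0.
\]
So the left side of \eqref{eq:quartic} is $(z-cxy)(z-c'xy)$ plus a linear combination of monomials dividing one of $xz$, $yz$, $x^2y$, $xy^2$. The substitution $z=\zeta+cxy$ gives \eqref{eq:cubic} with $\kappa=c-c'$. The monomials $x^3$ and $y^3$ come only from $a$ and $b$, where their coefficients are not zero.
\end{proof}

\begin{thm}\label{thm:rank3}
There is a good pair $(Y,B^Y)$ such that $Y\setminus B^Y\cong\cR^3_3$ and $\Delta(B^Y)$ is the boundary of a triangle.
\end{thm}

\begin{proof}
Take the closure of \eqref{eq:cubic} in $\PP^3$, with coordinates $[x:y:\zeta:h]$. Its section by the plane $h=0$ is the curve $\kappa xy\zeta+G_3(x,y)=0$, where $G_3$ is the cubic part of $G$. Since $G_3$ is prime to $xy$, this curve is irreducible and its only singular point is a node at $o=[0:0:1:0]$.

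The surface is non-singular at the non-singular points of this plane section. It is non-singular at $o$ because of the term $\zeta^2h$, and its affine part $\cR^3_3$ is non-singular by genericity. After blowing up $o$, the boundary consists of two non-singular curves crossing transversally at two points. Blowing up one of these points gives a triangle.
\end{proof}

\section{A compactification of the space of polygons}\label{sec:polygons}

Fix $m\ge3$. From now on the index $i$ runs over $\Z/m=\{1,\ldots,m\}$, and points of $\PP^1$ are regarded as lines in $\C^2$.

\begin{dfn}
We put
\[
V:=\{(\ell_i,v_i)_i\in(\PP^1\times\C^2)^m\mid v_i\in\ell_i,\ \text{the $v_i$ span }\C^2\},\qquad X:=V/GL_2(\C).
\]
We define subsets of $X$ by
\[
B_{2i-1}=F_i:=\{v_i=0\},\qquad B_{2i}=D_i:=\{\ell_i=\ell_{i+1}\},
\]
and put $B:=B_1\cup\cdots\cup B_{2m}$.
\end{dfn}

The quotient has a direct description. Let $\Gr$ be the Grassmannian of two-dimensional quotients of $\C^m$. Its universal quotient bundle $Q$ has tautological sections $v_1,\ldots,v_m$. Then $X$ is the closed subvariety $\{v_i\in\ell_i\text{ for all }i\}$ of the bundle of $m$-tuples of lines in $Q$, and $V$ is the frame bundle of $Q$ over $X$. Thus $X$ is projective and $V\to X$ is a Zariski locally trivial principal $GL_2(\C)$-bundle. In particular, non-singularity and transversality can be checked on $V$.

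Each basis of $\C^2$ gives a chart of $V$, namely the open set where no $\ell_i$ contains the second basis vector. These charts cover $V$. Each has coordinates $(z_i,t_i)_i$, defined by
\begin{equation}\label{eq:chart}
\ell_i=\C\cdot(1,z_i),\qquad v_i=t_i\cdot(1,z_i).
\end{equation}
The equation of $F_i$ is $t_i$, and that of $D_i$ is $\delta_i:=z_{i+1}-z_i$.

\begin{prop}\label{prop:cyclic}
The pair $(X,B)$ is good, and $\Delta(B)$ is the boundary of $C(2m,2m-4)$.
\end{prop}

\begin{proof}
Since the $v_i$ span $\C^2$, the $\delta_i$ have no common zero on a chart. Any $m-1$ of them are linearly independent forms in the $z_i$. Hence $X$ is non-singular and $B$ has simple normal crossings. The variety $V$, and the inverse image in $V$ of each $B_S$, is an open subset of a vector bundle over a product of projective lines. So it is connected if it is not empty.

Place the numbers $1,\ldots,2m$ on a circle. At a point of $B_S$, some two vectors $v_i,v_j$ are independent. Then $2i-1$ and $2j-1$ are not in $S$. Since $\ell_i\ne\ell_j$, each of the two arcs between $2i-1$ and $2j-1$ contains an even number which is not in $S$. Thus the complement of $S$ contains four integers of alternating parity.

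Conversely, suppose that four such integers are given. The two even ones cut the circle into two arcs, each containing one of the two odd ones, say $2i-1$ and $2j-1$. Take all the lines on one arc equal to the first coordinate axis, and all those on the other arc equal to the second. Take $v_i,v_j\neq0$ and all other vectors zero. This is a point of $B_S$. The proposition now follows from Lemma \ref{lem:gale}.
\end{proof}

\section{$r=2$, $n\ge4$}\label{sec:rank2}

Put $m=n-1$ and fix an eigenvalue $\lambda$ of $\cC_n$. We replace $M_1,\ldots,M_m$ by
\[
N_i:=M_i^{-1}\quad(1\le i<m),\qquad N_m:=\lambda^{-1}M_m^{-1}.
\]
The condition $M_i\in\cC_i$ says that $N_i$ has two prescribed eigenvalues $\alpha_i\ne\beta_i$ in $\C^*$. We have $N_m\cdots N_1=\lambda^{-1}M_n$, so the condition $M_n\in\cC_n$ says that this product fixes a nonzero vector $v_1$. Its other eigenvalue is then $\lambda^{-2}\ne1$.

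\begin{dfn}
Let $P$ be the variety of tuples $(v_i,N_i)_{i\in\Z/m}$, where $v_i\in\C^2\setminus\{0\}$, the matrix $N_i$ has eigenvalues $\alpha_i,\beta_i$, and
\[
N_iv_i=v_{i+1}\qquad\text{for all }i\in\Z/m.
\]
\end{dfn}

\begin{lem}\label{lem:P}
The variety $\cR^2_n$ is the categorical quotient of $P$ by $GL_2(\C)$. The assignment $(v_i,N_i)_i\mapsto(\C v_i,v_i)_i$ is an equivariant morphism $P\to V$.
\end{lem}

\begin{proof}
The fixed vectors of $N_m\cdots N_1$ form a line bundle over $\Rep^2_n$, and $P$ is the complement of its zero section. Hence $\Rep^2_n$ is the quotient of $P$ by the scalar matrices, which gives the first assertion. If all the $v_i$ lay on one line, this line would be invariant under $M_1,\ldots,M_n$. The eigenvalues on it would have product $1$, contrary to genericity. So the $v_i$ span $\C^2$.
\end{proof}

\begin{thm}\label{thm:rank2}
For $n\ge4$ there is a good pair $(Y,B^Y)$ such that $Y\setminus B^Y\cong\cR^2_n$ and $\Delta(B^Y)$ is obtained from the boundary of $C(2n-2,2n-6)$ by stellar subdivisions. In particular, $\Delta(B^Y)$ is a triangulation of $S^{2n-7}$.
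\end{thm}

\begin{proof}
In Step 1 we find the equations of $P$ over $V$. In Step 2 we construct blow-ups $Y\to X'\to X$ suggested by these equations. In Step 3 we identify $Y\setminus B^Y$.

\smallskip
\textbf{Step 1}. We work in a chart \eqref{eq:chart}, on the open set where all $t_i\ne0$, and put $s_i:=t_{i+1}/t_i$. Write $N_i$ in the basis $(1,z_i),(0,1)$. The condition $N_iv_i=v_{i+1}$ determines its first column, and the trace determines its last diagonal entry. So its matrix is
\[
\begin{pmatrix}
s_i&-y_i/s_i\\
s_i\delta_i&\alpha_i+\beta_i-s_i
\end{pmatrix}
\]
for a unique $y_i\in\C$. The remaining condition $\det N_i=\alpha_i\beta_i$ reads
\begin{equation}\label{eq:key}
\delta_i\,y_i=(s_i-\alpha_i)(s_i-\beta_i).
\end{equation}
Thus the part of $P$ over the chart is obtained from the open set $t_1\cdots t_m\ne0$ by adjoining variables $y_1,\ldots,y_m$ subject to \eqref{eq:key}.

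\smallskip
\textbf{Step 2}. We first remove the indeterminacy of the ratios $s_i$. For the subsets $I\subset\Z/m$ with $|I|\ge2$, taken in order of decreasing size, blow up the intersection of the proper transforms of the $F_i$, $i\in I$, whenever it is not empty. By Lemma \ref{lem:stratum} we obtain a good pair $(X',B')$, and $\Delta(B')$ arises from $\Delta(B)$ by stellar subdivisions. Let $D_i'$ be the proper transform of $D_i$, and put $V':=V\times_XX'$.

Over a chart \eqref{eq:chart}, these blow-ups involve only the variables $t_i$. In these variables they form the toric modification given by the barycentric subdivision of the positive orthant. So $V'$ is covered by charts, indexed by a basis of $\C^2$ and a permutation $\sigma$, with coordinates $z_1,\ldots,z_m$ and
\[
u_1=t_{\sigma(1)},\qquad u_k=t_{\sigma(k)}/t_{\sigma(k-1)}\quad(2\le k\le m).
\]
In such a chart the equation of $D_i'$ is $\delta_i$, and the other components of $B'$ have equations $u_k$. Either $s_i$ or $s_i^{-1}$ is a product of some of the $u_k$, so $s_i$ is a morphism to $\PP^1$.

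On a dense open subset of $\{\delta_i=0\}$, the function $s_i$ is characterized by $v_{i+1}=s_iv_i$. Its restriction to $\{\delta_i=0\}$ is therefore independent of the basis, and descends to a morphism $D_i'\to\PP^1$. Let $Z_i\subset D_i'$ be the inverse image of $\{\alpha_i,\beta_i\}$.

We check the hypotheses of Lemma \ref{lem:transversal} at a point $p\in V'$. Let $K$ be the set of $i$ such that $p$ lies over $Z_i$. It is a proper subset of $\Z/m$, because the $\delta_i$ have no common zero. Hence the monomials $s_i=t_{i+1}/t_i$, $i\in K$, are multiplicatively independent. Their values at $p$ lie in $\C^*$, so they involve only those $u_k$ for which $u_k(p)\ne0$. It follows that the forms $ds_i/s_i$, $i\in K$, are linearly independent combinations, with constant coefficients, of the corresponding forms $du_k/u_k$.

On the other hand, the components of $B'$ through $p$ are defined by the remaining $u_k$ and by at most $m-1$ of the $\delta_i$. So these equations and the functions $s_i-s_i(p)$, $i\in K$, have linearly independent differentials at $p$. This shows that each $Z_i$ is a non-singular divisor in $D_i'$ and that $(*)$ holds. Lemma \ref{lem:transversal} gives a good pair $(Y,B^Y)$ with $\Delta(B^Y)=\Delta(B')$. By Proposition \ref{prop:cyclic}, this complex is as claimed.

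\smallskip
\textbf{Step 3}. By the last assertion of Lemma \ref{lem:transversal}, $Y\setminus B^Y$ lies over $X\setminus\bigcup F_i$, where $X'\to X$ is an isomorphism. Over this set it is the fiber product of the complements of the proper transforms of the $D_i'$ in the $\Bl_{Z_i}X'$.

On the open set $t_1\cdots t_m\neq0$ of a chart \eqref{eq:chart}, the ideal of $Z_i$ is generated by $\delta_i$ and $f_i:=(s_i-\alpha_i)(s_i-\beta_i)$. Its blow-up is given by $\delta_iy_i=f_ix_i$ with $[x_i:y_i]\in\PP^1$, and the proper transform of $D_i'$ is $\{x_i=0\}$. Setting $x_i=1$, we get exactly \eqref{eq:key}.

Hence $(Y\setminus B^Y)\times_XV$ and $P$ are isomorphic over each chart of $V$. The part of either variety lying over $X\setminus B$ is dense and is mapped isomorphically onto its image in $V$. So these local isomorphisms agree on overlaps and commute with $GL_2(\C)$. Therefore $P$ is a principal $GL_2(\C)$-bundle over $Y\setminus B^Y$, and Lemma \ref{lem:P} gives $Y\setminus B^Y\cong\cR^2_n$.
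\end{proof}

\begin{rem}[$n=4$]
Here $X=X'$ is the blow-up of $\PP^2$ at the vertices of a triangle, and $B$ is a hexagon. Each $Z_i$ consists of two points. Contracting the three curves $F_i$ in $Y$, we obtain $\PP^2$ blown up at two points on each side of a triangle. This is the classical plane model of the Fricke--Klein cubic surface with its three lines at infinity.
\end{rem}

\begin{rem}[$n=5$]
The complex $\Delta(B)$ is the boundary of $C(8,4)$, with $8$ vertices and $20$ tetrahedra. The map $X'\to X$ blows up the six disjoint surfaces $F_i\cap F_j$. Each tetrahedron contains exactly one of the six corresponding edges, and is cut in two. So the boundary complex of our compactification of $\cR^2_5$ is a triangulation of $S^3$ with $14$ vertices and $40$ tetrahedra.
\end{rem}

\end{document}
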